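\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fo}{F^{\circ}}
\newcommand{\co}{c^{\circ}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\profit}{profit}
\DeclareMathOperator{\cov}{cov}

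\title{Prize-Collecting Steiner Forest:\\ A Better-Than-2 Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of Prize-Collecting Steiner Forest consists of a graph with edge costs and a set of demand pairs. Every pair must either be connected or be given up at a penalty. The best known approximation ratio is $2$, due to Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi (J.~ACM 2025). Ratios below $2$ are known when the pairs share a root, and recently also when there are no penalties, where Gupta and Traub obtain $1.994$.

We break the factor of $2$ for the general problem. We give a deterministic $1.994$-approximation, which works even if the penalty is an arbitrary monotone submodular function of the set of abandoned pairs. The proof has two new ingredients. The first is a convex program that finds autarkic pairs even when they are hidden by demands that the optimum abandons. The second is a black-box reduction: to beat $2$, it suffices to beat $2$ on the edge cost of the optimum while losing any constant factor on its penalty.
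\end{abstract}

\section{Introduction}

The input to the \emph{Prize-Collecting Steiner Forest} problem (PCSF) is an undirected graph $G=(V,E)$ with costs $c_e\ge 0$, a set $\cD$ of demand pairs, and a penalty function $\pi\colon 2^{\cD}\to\mathbb{Q}_{\ge0}$. A solution is a pair $(F,P)$ with $F\sse E$ and $P\sse\cD$ such that $F$ connects the two vertices of every demand outside $P$. Its cost is $c(F)+\pi(P)$. In the classical version, $\pi$ is additive. We allow any monotone submodular $\pi$ with $\pi(\emptyset)=0$, given by a value oracle. This covers, for example, a customer who needs several pairs connected and charges one penalty if any of them fails.

PCSF generalizes both Steiner Forest and Prize-Collecting Steiner Tree. Each of these has a primal-dual $2$-approximation~\cite{AKR,GW}, and each took many years to improve. For Prize-Collecting Steiner Tree this was done by Archer, Bateni, Hajiaghayi, and Karloff~\cite{ABHK}. For Steiner Forest it was done by Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi~\cite{A-SF}, whose ratio Gupta and Traub~\cite{GT} then lowered to $1.994$. For PCSF even reaching $2$ was difficult, since the natural LP has integrality gap at least $9/4$~\cite{KOP}. Ahmadi et al.\ obtained a $2$-approximation, first for additive~\cite{A-PCSF} and then for submodular penalties~\cite{A-sub}. We show that $2$ is not the limit.

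\begin{theorem}\label{thm:main}
Prize-Collecting Steiner Forest with monotone submodular penalties has a deterministic polynomial-time $1.994$-approximation algorithm.
\end{theorem}

To our knowledge, no constant below $2$ was known even for additive penalties. The theorem contains the main result of~\cite{GT} as the special case of very large penalties.

We prove it through guarantees that treat the two parts of the objective separately. A polynomial-time algorithm is a \emph{$(\gamma,\mu)$-approximation} if its output costs at most $\gamma\, c(F^*)+\mu\,\pi(P^*)$ for every solution $(F^*,P^*)$.

\begin{theorem}\label{thm:robust}
PCSF has a deterministic $(1.9843,\,2.6)$-approximation.
\end{theorem}

\begin{theorem}\label{thm:blackbox}
If PCSF has a $(\gamma,\mu)$-approximation for some constants $\gamma<2$ and $\mu$, then it has an $\alpha$-approximation for some constant $\alpha<2$.
\end{theorem}

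\subsection{Our Techniques}

A tempting plan is to decide which demands to give up and to pass the others to a better-than-$2$ algorithm for Steiner Forest. The trouble comes from \emph{outliers}: demands that we keep but the optimum abandons. Consider a path with $2k-1$ unit edges, in which the first, third, fifth, \dots\ edges are demands with large penalties. Their optimal cost is $k$. One more demand between the two ends of the path, with a penalty much smaller than $k$, raises the Steiner Forest optimum to $2k-1$. So we need an algorithm whose improvement over $2$ survives outliers.

We start from a moat-growing process that respects the penalties, as in~\cite{HJ,SSW}, and that keeps moats growing a little longer than necessary, as in~\cite{A-SF}. Gupta and Traub~\cite{GT} improve on such a process in two ways, and outliers affect these very differently.

\medskip\textbf{Contracting Components:} The first way is to buy small Steiner trees that merge many moats. Their benefit depends only on the moats, so outliers do no harm. We use the gain function of~\cite{GT}. Besides maximizing it greedily, we optimize it exactly over triples by matroid parity.

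\medskip\textbf{Hidden Autarkic Pairs:} The second way uses \emph{autarkic pairs}~\cite{A-SF,GT}, which are two moats that separate exactly the same demands. Buying a path for one of these demands makes a part of the optimum redundant. Here outliers cause two problems. A single outlier leaving one of the moats destroys the equality of the two demand sets. Moreover, the demand whose path we buy may be an outlier, and then nothing becomes redundant. We solve the first problem with a convex program that chooses the pairs together with a set of demands to give up. It can be rounded because, for each moat, two demands suffice to test whether a pair serves it. We solve the second problem by choosing the paths according to a point in the polymatroid of $\pi$. Bad choices can then be charged to the penalty of the optimum.

\medskip\textbf{Balancing the Two Factors:} These tools beat $2$ on the edge cost but lose more than $2$ on the penalty. To repair this, we run moat growing once more and extract \emph{two} nested sets $Q_0\sse Q_1$ of demands. The primal-dual solution gives up only $Q_0$, whereas the unbalanced algorithm is called after giving up $Q_1$. The outliers that remain have penalties much larger than the dual they generate. Hence the primal-dual solution is cheap exactly when the unbalanced algorithm suffers. The idea of paying for a set of demands and solving the rest again comes from~\cite{A-PCSF}, where both solutions give up the same set.

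\medskip\textbf{Plan for the Paper:} Section~\ref{sec:moat} describes the moat-growing process, and Section~\ref{sec:comp} treats contractions. Section~\ref{sec:balance} proves Theorem~\ref{thm:blackbox}, and Section~\ref{sec:pairs} deals with hidden autarkic pairs. The algorithm is assembled in Section~\ref{sec:algo}. Section~\ref{sec:win} shows that the improvements cannot all be small, and Section~\ref{sec:ratio} derives Theorems~\ref{thm:robust} and~\ref{thm:main}.

\subsection{Related Work}

Hajiaghayi and Jain~\cite{HJ} gave a primal-dual $3$-approximation and an LP-rounding $2.54$-approximation for PCSF. Sharma, Swamy, and Williamson~\cite{SSW} obtained the same ratios for submodular penalties. Their model, which is also that of~\cite{A-sub}, places penalties on families of cuts and is more general than ours. We make no claim for that model. The $2$-approximation of~\cite{A-PCSF} avoids the integrality gap by comparing directly with an optimal forest. Its key observation is that an edge of this forest can be deleted if it is the only edge leaving a moat whose demands have all been paid for. We use this observation throughout.

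For Prize-Collecting Steiner Tree, the ratios $1.9672$~\cite{ABHK} and $1.7994$~\cite{A-PCST} are obtained by scaling the penalties and calling a Steiner Tree algorithm. We scale penalties as well. From the Steiner Tree literature we take the relative greedy method of Zelikovsky~\cite{Z}, the decomposition of Borchers and Du~\cite{BD}, and the use of matroid parity for triples by Pr\"omel and Steger~\cite{PS}. Rounding penalty variables at a threshold goes back to Bienstock et al.~\cite{BGSW}.

The closest work is~\cite{GT}. Our Section~\ref{sec:comp} adapts its contraction step, and Lemma~\ref{lem:clean} is a variant of its analysis of the canonical collection. We include the proofs because our process is different.

\subsection{Notation and Basic Definitions}

We assume that $G$ is connected and that the two vertices of a demand are distinct. We write $d(u,v)$ for the shortest-path distance, and $d(j)=d(u,v)$ for a demand $j=\{u,v\}$. For $X\sse V$, let $\cost(X)$ be the minimum cost of a Steiner tree on $X$. For a collection $\cS$ of sets, $\cost(\cS)=\sum_{X\in\cS}\cost(X)$.

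For $S\sse V$, let $\sep(S)$ be the set of demands with exactly one vertex in $S$, and let $\delta(S)$ be the set of edges with exactly one end in $S$. An edge set $F$ \emph{crosses} $S$ if $F\cap\delta(S)\neq\emptyset$.

Let $\pi(T\mid Q)=\pi(T\cup Q)-\pi(Q)$. For an instance $\cI$, the instance $\cI-Q$ has the demands $\cD\setminus Q$ and the penalty function $\pi(\cdot\mid Q)$, which is again monotone and submodular. A solution of $\cI-Q$ yields a solution of $\cI$ that costs $\pi(Q)$ more.

We use three standard polynomial-time tools~\cite{GLS,S}: submodular function minimization, polymatroid intersection, and minimization over a polytope of a linear function plus the Lov\'asz extension of a submodular function.

\section{Extended Moat Growing with Penalties}\label{sec:moat}

The process has parameters $\eps\ge0$, $B>0$, and $W>1$. Set
\[
\beta_0=\frac{B}{W},\qquad \beta_1=\frac{B}{W-1}.
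\]
It maintains a forest, initially empty, whose set of components at time $t$ is $\cC^t$. Every $S\sse V$ has two variables $y_S$ and $\bar y_S$, and every component has a budget. All of these start at $0$. For $T\sse\cD$ let
\[
y(T)=\sum_{S:\,\sep(S)\sse T}y_S .
\]
We keep the invariants
\begin{equation}\label{eq:feas}
\sum_{S:\,e\in\delta(S)}(y_S+\bar y_S)\le c_e\quad(e\in E),
\qquad\qquad \beta_0\,y(T)\le\pi(T)\quad(T\sse\cD).
\end{equation}
An edge or a set of demands is \emph{tight} if its inequality holds with equality. The function $y(\cdot)$ is supermodular, so the union $Q^t$ of all tight sets at time $t$ is tight.

Time advances at unit rate, and each $S\in\cC^t$ behaves as follows.
\begin{itemize}[nosep]
\item If $\sep(S)\not\sse Q^t$, then $y_S$ grows at rate $1$ and the budget of $S$ grows at rate $\eps$.
\item Otherwise, if the budget is positive, then $\bar y_S$ grows and the budget falls, both at rate $1$.
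\item Otherwise nothing changes.
\end{itemize}
In the first two cases $S$ is \emph{active}. Whenever a tight edge joins two components, we add it to the forest and add up their budgets. By $\cC^t$ and $Q^t$ we mean the state after all events at time $t$. The process stops when no component is active.

The invariants are preserved, and $Q^t$ only grows. There are $O(|V|+|\cD|)$ events. The next time at which $Q^t$ grows is found by the discrete Newton method with $O(|V|)$ submodular minimizations, since $y(T)$ grows at an integer rate of at most $|V|$. So the process runs in polynomial time.

From now on $y$ and $\bar y$ denote the final values. A \emph{moat} is a set $S$ with $y_S>0$. Let $Y=\sum_S y_S$. All budgets are spent in the end, so $\sum_S\bar y_S=\eps Y$. Let $Q_0$ be the final set $Q^t$. The final forest connects all demands outside $Q_0$. We also compute a second set
\[
Q_1\in\operatorname*{arg\,max}\{\,\beta_1\,y(Q)-\pi(Q)\;:\;Q_0\sse Q\sse\cD\,\}.
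\]
A moat $S$ is \emph{paid} if $\sep(S)\sse Q_1$ and \emph{unpaid} otherwise. For an unpaid moat, $y_S$ is the whole time during which $S$ is a component.

\subsection{Properties of the Process}\label{sec:ref}

\begin{lemma}[Payments]\label{lem:pay}
We have $\pi(Q_0)+(W-1)\,\pi(Q_1)\le B\,y(Q_1)$. Moreover, every $T\sse\cD$ satisfies
\begin{equation}\label{eq:closure}
\beta_1\big(y(T\cup Q_1)-y(Q_1)\big)\le\pi(T\mid Q_1).
\end{equation}
\end{lemma}
\begin{proof}
Since $Q_0$ is tight, $\pi(Q_0)=\beta_0y(Q_0)$. Comparing the maximizer $Q_1$ with $Q_0$ gives $\pi(Q_1)\le\pi(Q_0)+\beta_1(y(Q_1)-y(Q_0))$. The first claim follows from $W\beta_0=(W-1)\beta_1=B$. Comparing $Q_1$ with $T\cup Q_1$ gives~\eqref{eq:closure}.
\end{proof}

For the analysis, fix any solution $(F^*,P^*)$. We may assume that $F^*$ is an inclusionwise minimal forest connecting the demands outside $P^*$. Let
\[
O=\cD\setminus(P^*\cup Q_1),
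\]
and let $\Fo$ be the union of the paths in $F^*$ of the demands in $O$. We write
\[
c^*=c(F^*),\quad \co=c(\Fo),\quad p^*=\pi(P^*),\quad p_1=\pi(P^*\cap Q_1),\quad p_2=\pi(P^*\mid Q_1).
\]
Submodularity gives $p_1+p_2\le p^*$. The pair $(\Fo,P^*\setminus Q_1)$ is a solution of $\cI-Q_1$ with edge cost $\co$ and penalty $p_2$.

The \emph{degree} of a set $S$ is $|\Fo\cap\delta(S)|$. If it is $1$, we call the edge in $\Fo\cap\delta(S)$ \emph{the edge of $S$}. This edge lies on the path of some demand in $O$, and $S$ separates that demand. Hence paid moats and sets with $\bar y_S>0$ never have degree $1$. We split $Y$ into six parts according to the type of the moat:
\begin{center}
\begin{tabular}{c|l||c|l}
 & paid moats & & unpaid moats\\ \hline
$f_1$ & not crossed by $F^*$ & $f_2$ & of degree $0$\\
$s$ & crossed by $F^*$, of degree $0$ & $h$ & of degree $1$\\
$m_1$ & of degree at least $2$ & $m_2$ & of degree at least $2$
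\end{tabular}
\end{center}
Thus $y(Q_1)=f_1+s+m_1$. Let $Y_2=f_2+h+m_2$, and let $\bar m$ be the sum of $\bar y_S$ over the sets $S$ crossed by $\Fo$. We call $\Delta=\co-h$ the \emph{excess}.

\begin{lemma}[Lower Bounds]\label{lem:lb}
We have
\[
\beta_0f_1\le p_1,\qquad \beta_1f_2\le p_2,\qquad s\le c^*-\co,\qquad 2(m_1+m_2+\bar m)\le\Delta .
\]
\end{lemma}
\begin{proof}
Moats counted in $f_1$ have $\sep(S)\sse P^*\cap Q_1$, so the first bound follows from~\eqref{eq:feas}. Moats counted in $f_2$ are unpaid and have $\sep(S)\sse P^*\cup Q_1$, so the second follows from~\eqref{eq:closure}. For the last two, sum the edge constraints in~\eqref{eq:feas} over $F^*\setminus\Fo$ and over $\Fo$.
\end{proof}

\section{Contracting Actively Connected Sets}\label{sec:comp}

Let $\tau_v$ be the first time at which the component of $v$ is not active. Following~\cite{A-SF,GT}, we call $u$ and $v$ \emph{actively connected} if they share a component at some time $t\le\min(\tau_u,\tau_v)$. This holds exactly when $\tau_u=\tau_v$ and they share a component at that time. It is therefore an equivalence relation, and we call its equivalence classes simply \emph{classes}. We need two immediate facts.
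\begin{enumerate}[label=(C\arabic*),nosep]
\item\label{c1} Before its common time $\tau$, a class meets only active components. From then on it lies in a single component.
\item\label{c2} If a demand $\{u,v\}\notin Q_0$ is not yet connected at time $t$, then $t<\min(\tau_u,\tau_v)$. In particular, $u$ and $v$ belong to the same class.
\end{enumerate}

\begin{definition}[Gain]
A collection $\cS$ of vertex sets is \emph{admissible} if each of its sets lies in a class. Let $\cC^t/\cS$ be the partition obtained from $\cC^t$ by merging, for each $X\in\cS$, all components that meet $X$. We call its parts \emph{groups}, and set
\[
\gain(\cS)=2\int_0^\infty\big(|\cC^t|-|\cC^t/\cS|\big)\,dt,\qquad \net(\cS)=\gain(\cS)-\cost(\cS).
\]
\end{definition}

The integrand is the rank, in a graphic matroid on the node set $\cC^t$, of a union of cliques, one for each $X\in\cS$. So $\gain$ is monotone and submodular.

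\begin{lemma}\label{lem:complete}
Given an admissible $\cS$ and a cheapest Steiner tree for each of its sets, we can efficiently find a solution of cost at most $\pi(Q_0)+2(1+\eps)Y-\net(\cS)$.
\end{lemma}
\begin{proof}
Give up $Q_0$, buy the Steiner trees, and contract the sets of $\cS$. Scan the edges of the grown forest in the order they were added, and discard every edge that closes a cycle in the contracted graph. Of the remaining edges, keep only those on the path of some demand outside $Q_0$. Call the result $H$, and buy it.

Fix a time $t$. The edges of $H$ added after $t$ form a forest $H_t$ on the groups, and the other edges of $H$ lie inside groups. A leaf of $H_t$ separates a demand outside $Q_0$, so it contains an active component. Hence the groups containing an active component have average degree at most $2$ in $H_t$. By~\ref{c1}, only active components get merged. So the number of these groups is the number of active components minus $(|\cC^t|-|\cC^t/\cS|)$.

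Every edge of $H$ is tight. Thus $c(H)$ is at most the integral over $t$ of the total degree of these groups in $H_t$. This is at most $2(1+\eps)Y-\gain(\cS)$.
\end{proof}

\subsection{Two Ways to Choose the Sets}

\begin{lemma}[Greedy Choice]\label{lem:greedy}
We can efficiently find an admissible collection $\cS_1$ of sets of constant size such that every admissible $\cR$ satisfies
\[
0.78\,\net(\cS_1)\ \ge\ 0.055\,\gain(\cR)-0.0572\,\cost(\cR).
\]
\end{lemma}

This is the usual relative greedy bound, in the form we need later. Appendix~\ref{app:greedy} contains the proof.

\begin{lemma}[Optimal Triples]\label{lem:triples}
Among the admissible collections of sets of size at most $3$, we can efficiently find a collection $\cS_2$ maximizing $\net$.
\end{lemma}
\begin{proof}
For $u,v$ in a class $K$, let $\lambda(u,v)$ be twice the first time at which they share a component. The weight of a minimum spanning tree is the integral, over all thresholds, of the number of components at that threshold minus one. Two classes cannot meet the same component before either reaches its time $\tau$. Hence $\gain(\cS)$ is the sum over classes $K$ of the amount by which contracting $\cS$ lowers the weight of a minimum spanning tree of $(K,\lambda)$.

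So in each class we seek a cheapest connected spanning hypergraph, where a triple $X$ has price $\cost(X)$ and a pair has price $\min(\lambda,d)$. A pair is no more expensive than a triple containing it, so some optimum has no cycles.

As in~\cite{PS}, this is a matroid parity problem. Represent a triple $\{u,v,w\}$ by the two edges $uv,uw$. Represent a pair $\{u,v\}$ by $uv$ together with a new isolated edge. Give a set $X$ the weight $M(|X|-1)$ minus its price, for a large $M$. We need a maximum-weight family of these pairs of edges whose union is a forest. Graphic matroids are binary, and Iwata and Kobayashi~\cite{IK} solve weighted parity for binary matroids in deterministic polynomial time.
\end{proof}

\section{Balancing Edge Costs and Penalties}\label{sec:balance}

Suppose we have a $(\gamma,\mu)$-approximation. If we give up $Q_1$ and apply it to $\cI-Q_1$, the total cost is at most
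\begin{equation}\label{eq:U}
U=\pi(Q_1)+\gamma\,\co+\mu\,p_2 .
\end{equation}
Run the process with $\eps=0$. Let $Z_0\le\pi(Q_0)+2Y$ be the cost of the solution from Lemma~\ref{lem:complete} with $\cS=\emptyset$.

\begin{lemma}[Balancing]\label{lem:balance}
We have $Z_0+(W-1)U\le W(\gamma'c^*+\mu'p^*)$, where
\begin{align*}
\gamma'&=\frac1W\max\Big\{2+B,\ \ \max\{2,\,1+B/2\}+(W-1)\gamma\Big\},\\
\mu'&=\max\Big\{1+\frac2B,\ \ \frac{W-1}{W}\Big(\frac2B+\mu\Big)\Big\}.
\end{align*}
So returning the cheaper of the two solutions is a $(\gamma',\mu')$-approximation.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pay},
\[
Z_0+(W-1)U\le(2+B)(f_1+s+m_1)+2(f_2+h+m_2)+(W-1)(\gamma\co+\mu p_2).
\]
Lemma~\ref{lem:lb} gives $h+2(m_1+m_2)\le\co$. Together with its other three bounds, this shows that the right-hand side is at most
\[
(2+B)(c^*-\co)+\big(\max\{2,1+B/2\}+(W-1)\gamma\big)\co
+W\Big(1+\frac2B\Big)p_1+(W-1)\Big(\frac2B+\mu\Big)p_2 .
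\]
The claim follows from $p_1+p_2\le p^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
If $\mu\ge3$, take $B=4/\mu<2$ and $W$ slightly larger than $1+B/2$. Then $\gamma'<2$. The first term in $\mu'$ is $1+\mu/2$, and the second is arbitrarily close to $3\mu/(\mu+2)<3$. A constant number of such steps therefore yields $\gamma<2$ and $\mu<3$.

Now fix $W>2$ so close to $2$ that $\frac{W-1}{W}(1+\mu)<2$. For $B$ slightly larger than $2$, we get $\gamma'<2$ and $\mu'<2$.
\end{proof}

\subsection{Recursive Calls}

We will also let an algorithm call \emph{itself} on $\cI-Q_1$, as in~\cite{A-PCSF}.

\begin{lemma}[Recursion]\label{lem:rec}
Suppose that, after running the process, we can efficiently compute a constant number of solutions, of costs $Z_i$. Suppose that there are constants $\omega_i,\omega>0$ such that, for every $(F^*,P^*)$ as in Section~\ref{sec:ref},
\[
\sum_i\omega_iZ_i+\omega\,U\le\Big(\sum_i\omega_i+\omega\Big)(\gamma c^*+\mu p^*).
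\]
Then we obtain a $(\gamma,\mu)$-approximation by returning the best of these solutions and, if $Q_1\neq\emptyset$, the one from a recursive call on $\cI-Q_1$.
\end{lemma}
\begin{proof}
We use induction on $|\cD|$. If $Q_1\ne\emptyset$, the recursive solution costs at most $U$, and the minimum is at most the weighted average. If $Q_1=\emptyset$, then $\Fo=F^*$ and $U=\gamma c^*+\mu p^*$, so the term $\omega U$ cancels from both sides. There are at most $|\cD|$ recursive calls in total.
\end{proof}

For $B=W=\gamma=\mu=2$, Lemma~\ref{lem:balance} gives $\gamma'=\mu'=2$. So Lemma~\ref{lem:rec} recovers the following known result, which we need as a subroutine.

\begin{corollary}[\cite{A-PCSF,A-sub}]\label{cor:two}
PCSF has a deterministic $2$-approximation.
\end{corollary}

\section{Hidden Autarkic Collections}\label{sec:pairs}

In this section we always give up $Q_1$. Write $\cD_1=\cD\setminus Q_1$, $\pi_1=\pi(\cdot\mid Q_1)$, and $\sigma(S)=\sep(S)\setminus Q_1$. Let $\cU$ be the set of unpaid moats.

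For two distinct components $A,A'\in\cC^t$, consider the set of demands in $\cD_1$ with one vertex in each. If it is nonempty, we call it a \emph{bundle}. Suppose two bundles share a demand. Then the two components of the earlier bundle lie in the two components of the later one. So the bundles form a laminar family.

A \emph{candidate} is a pair $q=(D_q,\ell_q)$, where $D_q$ is a bundle and $\ell_q$ is the distance between some two vertices. It \emph{serves} the demands in $N_q=\{j\in D_q: d(j)\le\ell_q\}$. It \emph{fits} a moat $S\in\cU$ if $D_q\sse\sigma(S)$. There are polynomially many candidates.

\begin{definition}[Hidden Autarkic Collection]
A \emph{hidden autarkic collection} $\cP$ consists of candidates $q$ with pairwise disjoint bundles, together with pairwise disjoint sets $\cU_q\sse\cU$, such that
\[
D_q\ \sse\ \sigma(S)\ \sse\ N_q\cup P^*\qquad\text{for all }q\in\cP,\ S\in\cU_q .
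\]
Its profit is $\profit(\cP)=\sum_{q\in\cP}\big(2\sum_{S\in\cU_q}y_S-\ell_q\big)$.
\end{definition}

So the moats in $\cU_q$ separate the same demands, up to demands in $P^*$. Since $P^*$ is unknown, we cannot recognize such a collection. We can nevertheless collect most of its profit.

\begin{theorem}\label{thm:pairs}
Let $\beta_1\ge1$ and $0<\theta\le1$. We can efficiently and deterministically find a solution whose cost, for every $(F^*,P^*)$ and every hidden autarkic collection $\cP$, is at most
\[
\pi(Q_1)+2\co-\profit(\cP)+2m_2+2\theta\,Y_2+\Big(4+\frac1\theta\Big)p_2 .
\]
\end{theorem}

\subsection{A Convex Program and Its Rounding}

For $z\in[0,1]^{\cD_1}$, let $\hat\pi_1(z)=\int_0^1\pi_1(\{j:z_j\ge\eta\})\,d\eta$ be the Lov\'asz extension of $\pi_1$. We use a variable $x_q$ for each candidate, and a variable $u_{S,q}$ whenever $q$ fits $S$. Sums involving $u_{S,q}$ range only over such pairs. We solve
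\begin{alignat*}{2}
\max\quad & 2\sum_{S\in\cU}y_S\sum_q u_{S,q}-\sum_q\ell_qx_q-\frac1\theta\,\hat\pi_1(z)\\
\text{s.t.}\quad & \sum_{q:\,j\in D_q}x_q\le1 && (j\in\cD_1),\\
&\sum_q u_{S,q}\le1 && (S\in\cU),\\
&\sum_{q:\,j\notin N_q}u_{S,q}\le z_j && (S\in\cU,\ j\in\sigma(S)),\\
&0\le u_{S,q}\le x_q,\qquad x\ge0,\qquad 0\le z\le1 .
\end{alignat*}
Let $(x,u,z)$ be an optimal solution and $L$ its value. A hidden autarkic collection gives an integral feasible point, in which $z$ is the indicator vector of $P^*\setminus Q_1$. Therefore
\begin{equation}\label{eq:L}
L\ \ge\ \profit(\cP)-p_2/\theta .
\end{equation}

Given $Q\sse\cD_1$, we say that $q$ \emph{covers} $S\in\cU$ if $q$ fits $S$ and $\emptyset\ne\sigma(S)\setminus Q\sse N_q$. Let $w_q$ be the sum of $y_S$ over the moats covered by $q$. Candidates with disjoint bundles cover different moats. For a set $J$ of such candidates, define
\[
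\cov(Q,J)=\sum_{S\in\cU:\ \sigma(S)\sse Q}y_S+\sum_{q\in J}w_q .
\]

\begin{lemma}[Rounding]\label{lem:round}
We can efficiently find $Q\sse\cD_1$ and a set $J$ of candidates with pairwise disjoint bundles such that
\[
2\cov(Q,J)-\sum_{q\in J}\ell_q-\pi_1(Q)\ \ge\ L-2\theta\,Y_2 .
\]
\end{lemma}
\begin{proof}
Draw $\eta$ uniformly from $(0,\theta]$ and let $Q=\{j:z_j\ge\eta\}$. Then $\mathbb{E}[\pi_1(Q)]\le\hat\pi_1(z)/\theta$.

Consider $S\in\cU$ for which $T=\sigma(S)\setminus Q$ is nonempty. Let $j_1\in T$ maximize $d(j_1)$. The bundles containing $j_1$ form a chain. If one of them does not contain $T$, take the largest such bundle and pick $j_2\in T$ outside it. Otherwise let $j_2=j_1$. A candidate that serves both $j_1$ and $j_2$ has $T\sse D_q$ and $\ell_q\ge d(j_1)$, so it serves all of $T$. Consequently
\begin{equation}\label{eq:helly}
\sum_{q\text{ covers }S}x_q\ \ge\ \sum_qu_{S,q}-z_{j_1}-z_{j_2}\ \ge\ \sum_qu_{S,q}-2\eta .
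\end{equation}

Since the bundles are laminar, we can order the demands so that every bundle is an interval. The constraints $\sum_{q:j\in D_q}x_q\le1$ then have a totally unimodular matrix. So we can find a set $J$ of candidates with disjoint bundles and
\[
\sum_{q\in J}(2w_q-\ell_q)\ \ge\ \sum_q(2w_q-\ell_q)\,x_q .
\]
Apply~\eqref{eq:helly} to the moats with $\sigma(S)\not\sse Q$, and $\sum_qu_{S,q}\le1$ to the others. This gives
\[
2\cov(Q,J)-\sum_{q\in J}\ell_q\ \ge\ 2\sum_{S\in\cU}y_S\sum_qu_{S,q}-\sum_q\ell_qx_q-4\eta\,Y_2 .
\]
As $\mathbb{E}[\eta]=\theta/2$, the claim holds in expectation. There are at most $|\cD|+1$ possible sets $Q$, and we take the best one.
\end{proof}

\subsection{Choosing Representatives}

Fix $Q$ and $J$ from Lemma~\ref{lem:round}, and drop from $J$ the candidates with $w_q=0$. For $q\in J$ let $E_q=D_q\setminus Q$. Every moat $S$ covered by $q$ satisfies
\begin{equation}\label{eq:same}
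\sigma(S)\setminus Q=E_q\sse N_q .
\end{equation}
A shortest path for $j\in E_q$ crosses all these moats, so $w_q\le d(j)\le\ell_q$.

For $I\sse J$ write $E_I=\bigcup_{q\in I}E_q$. Consider the vectors $\xi\ge0$ on $E_J$ with
\[
\xi(T)\le\pi_1(T\mid Q)\quad(T\sse E_J),\qquad\qquad \xi(E_q)\le w_q\quad(q\in J).
\]
By Edmonds' polymatroid intersection theorem~\cite{S}, the maximum of $\xi(E_J)$ equals the minimum of $\pi_1(E_I\mid Q)+\sum_{q\in J\setminus I}w_q$ over all $I\sse J$. We compute an optimal $\xi$ and an optimal $I$. Equality of their values forces
\[
\pi_1(E_I\mid Q)=\xi(E_I)\le\sum_{q\in I}\ell_q,\qquad\qquad \xi(E_q)=w_q\quad(q\in J\setminus I).
\]

Let $Q_2=Q\cup E_I$, and give up $Q_1\cup Q_2$. For each $q\in J\setminus I$, pick a \emph{representative} $j_q\in E_q$ with $\Pr[j_q=j]=\xi_j/w_q$, and buy a shortest path for it. So far we have spent at most
\begin{equation}\label{eq:spent}
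\pi(Q_1)+\pi_1(Q)+\sum_{q\in J}\ell_q .
\end{equation}
The \emph{residual instance} is $\cI-(Q_1\cup Q_2)$ with the cost of the bought edges set to $0$. We solve it with Corollary~\ref{cor:two}.

\begin{lemma}\label{lem:residual}
The expected optimum of the residual instance is at most $\co-\cov(Q,J)+m_2+2p_2$.
\end{lemma}
\begin{proof}
Say that $q\in J\setminus I$ \emph{fails} if $j_q\in P^*$. The expected sum of $w_q$ over the failing candidates is at most $\xi(P^*\cap E_J)\le p_2$. Call $S\in\cU$ \emph{good} if it has degree $1$ and either $\sigma(S)\sse Q_2$, or $S$ is covered by some $q\in J\setminus I$ that does not fail. Delete the edges of all good moats from $\Fo$.

We claim that the remaining edges and the bought paths connect every $j\in O\setminus Q_2$. Suppose that the path of $j$ in $\Fo$ contains the edge of a good moat $S$. Then $j\in\sigma(S)$, so $\sigma(S)\not\sse Q_2$. Hence $S$ is covered by some $q\in J\setminus I$ that does not fail. By~\eqref{eq:same} we have $j\in E_q$, and this determines $q$. Conversely, every moat covered by $q$ separates $j$. So the deleted edges on the path of $j$ are exactly the edges of the degree-$1$ moats covered by $q$.

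The representative $j_q$ also lies in $(O\setminus Q_2)\cap E_q$, so its path contains exactly the same deleted edges. As $\Fo$ is a forest, the minimal subpath containing these edges is common to both paths. Each vertex of $j$ is therefore still connected, through an end of this subpath, to a vertex of $j_q$. The bought path for $j_q$ completes the connection, which proves the claim.

Next we bound the deleted cost. A moat counted in $\cov(Q,J)$ that is not good is of one of three kinds:
\begin{itemize}[nosep]
\item it has degree at least $2$;
\item it is covered by a failing candidate; or
\item it has degree $0$ and $\sigma(S)\sse P^*\cap Q_2$.
\end{itemize}
Indeed, moats covered by a candidate in $I$ have $\sigma(S)\sse Q_2$. Also, a moat of degree $0$ has $\sigma(S)\sse P^*$, so any $q\in J\setminus I$ that covers it fails. By~\eqref{eq:closure} and $\beta_1\ge1$, the moats of the third kind have total $y$-value at most $\pi_1(P^*\cap Q_2)$. By~\eqref{eq:feas}, the deleted edges thus have expected cost at least
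\[
\cov(Q,J)-m_2-p_2-\pi_1(P^*\cap Q_2).
\]
Finally, giving up the remaining demands of $P^*$ costs $\pi_1(P^*\mid Q_2)\le p_2-\pi_1(P^*\cap Q_2)$, by submodularity. Adding this to the cost of the remaining edges gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The expected cost is at most~\eqref{eq:spent} plus twice the bound of Lemma~\ref{lem:residual}. By Lemma~\ref{lem:round} and~\eqref{eq:L}, this is at most the claimed value. The analysis used only the marginal distribution of each $j_q$. So we may derive all representatives from one uniform number in $[0,1)$, by inverting their distribution functions. This leaves at most $|\cD|+1$ outcomes. We try them all and keep the cheapest solution.
\end{proof}

\section{The Algorithm for Prize-Collecting Steiner Forest}\label{sec:algo}

The inner algorithm, which proves Theorem~\ref{thm:robust}, is the following.

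\medskip\hrule\smallskip
\textsc{Inner}$(\cI)$
\begin{enumerate}[label=(\arabic*),nosep]
\item Run the process of Section~\ref{sec:moat} with $\eps=0.016$, $B=1.27$, and $W=1.665$.
\item Apply Lemma~\ref{lem:complete} to the collections $\cS_1$ and $\cS_2$ from Lemmas~\ref{lem:greedy} and~\ref{lem:triples}. Let $Z_1$ and $Z_2$ be the costs of the two solutions.
\item Apply Theorem~\ref{thm:pairs} with $\theta=0.038$. Let $Z_3$ be the cost of this solution.
\item If $Q_1\neq\emptyset$, get a fourth solution by giving up $Q_1$ and calling \textsc{Inner}$(\cI-Q_1)$.
\item Output the cheapest solution found.
\end{enumerate}
\smallskip\hrule\medskip

Here $\beta_1=1.27/0.665>1$, as Theorem~\ref{thm:pairs} requires. The outer algorithm, which proves Theorem~\ref{thm:main}, is one balancing step.

\medskip\hrule\smallskip
\textsc{Outer}$(\cI)$
\begin{enumerate}[label=(\arabic*),nosep]
\item Run the process with $\eps=0$, $B=2.0121$, and $W=2.246$.
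\item Apply Lemma~\ref{lem:complete} with $\cS=\emptyset$.
\item Get a second solution by giving up $Q_1$ and calling \textsc{Inner}$(\cI-Q_1)$.
\item Output the cheaper of the two.
\end{enumerate}
\smallskip\hrule\medskip

\section{Large Gain or Large Hidden Profit}\label{sec:win}

We now build, from $\Fo$, the collections with which steps (2) and (3) of \textsc{Inner} compete.

\subsection{Clean Moats}

Let $C$ be a tree of $\Fo$. Among the vertices in $C$ of demands in $O$, choose a vertex $v_C$ with the largest $\tau$-value. Let $R_C$ be the set of those vertices that lie in the class of $v_C$. Let $T_C$ be the minimal subtree of $C$ that spans $R_C$. The collection $\cR$ of all sets $R_C$ is admissible.

A moat of degree $1$ whose edge lies in $C$ is \emph{clean for $C$} if it meets $R_C$. We split $h=a+b$, where $a$ is the total $y$-value of the clean moats.

\begin{lemma}\label{lem:clean}
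\begin{enumerate}[label=(\roman*),nosep]
\item If $S$ is clean for $C$, then every demand in $\sep(S)\cap O$ has both vertices in $R_C$. In particular, $R_C\not\sse S$, and the edge of $S$ lies in $T_C$.
\item $\cost(\cR)\le\sum_Cc(T_C)\le a+\Delta$.
\item $\bar m\ge\eps\,b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S\in\cC^t$ be a moat of degree $1$ whose edge lies in $C$. Take any $\{u,u'\}\in\sep(S)\cap O$ with $u\in S$; at least one such demand exists. Its path uses the edge of $S$, so it lies in $C$. By~\ref{c2}, we have $t<\tau_u\le\tau_{v_C}$.

(i) If $S$ contains some $v\in R_C$, then $\tau_v=\tau_{v_C}>t$. So $u$ and $v$ are actively connected. Thus $u\in R_C$, and $u'\in R_C$ by~\ref{c2}.

(ii) If $S$ misses $R_C$, then no path in $C$ between two vertices of $R_C$ uses the edge of $S$. By~\eqref{eq:feas}, the edges of $\Fo$ outside the trees $T_C$ therefore cost at least $b$. Finally, $\co-b=a+\Delta$.

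(iii) Let $S$ miss $R_C$, so that $u\notin R_C$. Regard the budget as a fluid that each component spends in the order it was created. Follow the amount $\eps y_S$ created by $S$. Suppose that a part of it is spent at time $t'$ by a component $S'\supseteq S$. Until then, the component of $u$ has always been active, so $t'\le\tau_u\le\tau_{v_C}$. If $v_C$ were in $S'$, then $u$ and $v_C$ would be actively connected, contradicting $u\notin R_C$. So $C$ crosses $S'$, and this spending is counted in $\bar m$. Summing over all such moats $S$ gives the claim.
\end{proof}

\subsection{Extracting Triples and Pairs}

Contracting $R_C$ gains little if $R_C$ meets only a few moats for most of the time. If it meets exactly two, we get a hidden autarkic pair. Otherwise we get a good triple.

\begin{lemma}\label{lem:win}
There are an admissible collection $\cX$ of sets of size at most $3$ and a hidden autarkic collection $\cP$ such that
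\[
\gain(\cR)+4\,\net(\cX)+\profit(\cP)\ \ge\ 2a-5\Delta .
\]
\end{lemma}
\begin{proof}
For a tree $C$, let $n_C(t)$ be the number of components in $\cC^t$ that meet $R_C$. This number is non-increasing and eventually $1$. Let $k_C(t)$ be the number of components in $\cC^t$ that are clean for $C$. By Lemma~\ref{lem:clean}(i), $k_C(t)=0$ whenever $n_C(t)=1$. Put
\[
\Delta_C=c(T_C)-\int_0^\infty k_C(t)\,dt .
\]
We have $a=\sum_C\int k_C(t)\,dt$. Lemma~\ref{lem:clean} and~\eqref{eq:feas} give $\Delta_C\ge0$ and $\sum_C\Delta_C\le\Delta$. We may thus ignore the trees with $n_C(0)=1$.

Let $X\sse R_C$. If a moat is clean for $C$ and misses $X$, then its edge lies in $T_C$ but not in the minimal subtree spanning $X$. So~\eqref{eq:feas} gives
\begin{equation}\label{eq:subtree}
\cost(X)\le\Delta_C+\int_0^\infty\big|\{S\in\cC^t:\ S\text{ is clean for $C$ and meets }X\}\big|\,dt .
\end{equation}

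\medskip\textbf{The triples.} Suppose that $n_C(t)=2$ at some time. At all such times the components split $R_C$ into the same two parts. Choose $x_C$ and $x'_C$, one from each part, at maximum distance. If $n_C$ is never $2$, choose them in $R_C$ from different components just before $n_C$ drops to $1$. Let $X_C=\{x_C,x'_C\}$. If $n_C(0)\ge3$, add to $X_C$ a vertex of $R_C$ that lies in a third component just before $n_C$ drops below $3$. Then $X_C$ meets exactly $\min(n_C(t),3)$ components at every time $t$. Let $\cX$ be the collection of the sets $X_C$.

Let $k'_C(t)$ count the components that are clean for $C$ and meet $X_C$. Let $k''_C(t)$ count those that meet $\{x_C,x'_C\}$. By~\eqref{eq:subtree},
\begin{equation}\label{eq:costs}
\cost(X_C)\le\Delta_C+\int k'_C(t)\,dt,\qquad\qquad d(x_C,x'_C)\le\Delta_C+\int k''_C(t)\,dt .
\end{equation}

\medskip\textbf{The pairs.} Suppose there is a time with $n_C(t)=2$ and $k_C(t)\ge1$, and let $t_C$ be the first one. Let $D_C$ be the bundle between the two components that meet $R_C$ at time $t_C$. It is nonempty by Lemma~\ref{lem:clean}(i). We put the candidate $q=(D_C,d(x_C,x'_C))$ into $\cP$. We let $\cU_q$ consist of the moats that are clean for $C$ and are components at some time with $n_C(t)=2$. These sets are disjoint for different trees.

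Each $S\in\cU_q$ contains one of the two components from time $t_C$ and is disjoint from the other. So $D_C\sse\sigma(S)$. By Lemma~\ref{lem:clean}(i), each demand in $\sigma(S)\setminus P^*$ joins the two parts of $R_C$. It therefore lies in $D_C$, and its length is at most $d(x_C,x'_C)$. So $\sigma(S)\sse N_q\cup P^*$.

Suppose that $D_C$ and $D_{C'}$ share a demand, where $C\ne C'$ and $t_C\le t_{C'}$. Then both components that define $D_{C'}$ meet $R_C$ as well as $R_{C'}$. Both are crossed by $C$ and by $C'$, so neither is clean. This contradicts the choice of $t_{C'}$. Hence $\cP$ is a hidden autarkic collection. By~\eqref{eq:costs},
\begin{equation}\label{eq:profit}
\profit(\cP)\ \ge\ \sum_C\Big(\int\big(2k_C(t)\,\mathbf 1[n_C(t)=2]-k''_C(t)\big)\,dt-\Delta_C\Big).
\end{equation}
A tree without a candidate contributes a non-positive term to this sum.

\medskip\textbf{The gains.} Fix $t$, and contract the sets $R_C$ one at a time. A moat that is clean for $C$ is crossed by no other tree. So it is still a group by itself when we contract $R_C$. This step therefore lowers the number of groups by at least $\min(k_C,n_C-1)$. The same argument applies to the sets $X_C$. Thus
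\begin{equation}\label{eq:gains}
\gain(\cR)\ge\sum_C\int2\min(k_C,n_C-1)\,dt,\qquad
\gain(\cX)\ge\sum_C\int2\min(k'_C,n_C-1,2)\,dt .
\end{equation}

\medskip\textbf{Adding up.} By \eqref{eq:costs}--\eqref{eq:gains}, it suffices to check one inequality for each tree and each time. Dropping $C$ and $t$ from the notation, it reads
\[
2\min(k,n-1)+4\big(2\min(k',n-1,2)-k'\big)+\big(2k\,\mathbf 1[n=2]-k''\big)\ \ge\ 2k .
\]
Note that $k''\le\min(k',2)$ and $k'\le\min(k,3)$. There are five cases.
\begin{itemize}[nosep]
\item If $n=1$, then $k=0$ and all terms vanish.
\item If $k=n=2$, the three terms are $2$, $0$, and $2$.
\item If $k=n\ge3$, they are $2k-2$, $4$, and $-2$.
\item If $k<n$ and $k'=0$, the first term is $2k$ and the others are non-negative.
\item If $k<n$ and $k'\ge1$, the first term is $2k$. The second is $4(2\min(k',2)-k')\ge4$, and the third is at least $-2$.\qedhere
\end{itemize}
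\end{proof}

\section{The Approximation Ratio}\label{sec:ratio}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $\gamma=1.9843$ and $\mu=2.6$, and consider a run of \textsc{Inner}. With $U$ as in~\eqref{eq:U}, define
\[
\Sigma=0.78\,Z_1+0.22\,Z_2+0.055\,Z_3+0.61\,U .
\]
The weights sum to $W=1.665$. By Lemma~\ref{lem:rec}, it suffices to prove $\Sigma\le W(\gamma c^*+\mu p^*)$. Lemma~\ref{lem:complete} and Theorem~\ref{thm:pairs} give
\begin{align*}
Z_i&\le\pi(Q_0)+2.032\,Y-\net(\cS_i)\qquad(i=1,2),\\
Z_3&\le\pi(Q_1)+2\co-\profit(\cP)+2m_2+0.076\,Y_2+\big(4+\tfrac1{0.038}\big)p_2 .
\end{align*}

First we bound the savings. By Lemmas~\ref{lem:greedy}, \ref{lem:triples}, \ref{lem:win}, and~\ref{lem:clean}(ii),
\begin{align*}
0.78\net(\cS_1)&+0.22\net(\cS_2)+0.055\profit(\cP)\\
&\ge0.055\big(\gain(\cR)+4\net(\cX)+\profit(\cP)\big)-0.0572\cost(\cR)\\
&\ge0.055\,(2a-5\Delta)-0.0572\,(a+\Delta)\ =\ 0.0528\,a-0.3322\,\Delta .
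\end{align*}
The payments for $Q_0$ and $Q_1$ in $\Sigma$ add up to $\pi(Q_0)+0.665\,\pi(Q_1)$. By Lemma~\ref{lem:pay}, this is at most $1.27\,(f_1+s+m_1)$. Since $2.032+0.055\cdot0.076=2.03618$, we obtain
\begin{align*}
\Sigma\ \le\ &3.302\,(f_1+s+m_1)+2.03618\,(f_2+a+b+m_2)+0.11\,m_2-0.0528\,a+0.3322\,\Delta\\
&+(0.61\gamma+0.11)\,\co+(0.61\mu+1.668)\,p_2 .
\end{align*}
We charge these terms to the four parts of the solution $(F^*,P^*)$, using Lemma~\ref{lem:lb}. Note that $W\gamma>3.30385$ and $W\mu=4.329$.
\begin{enumerate}
\item \emph{The edges of $F^*\setminus\Fo$.} We have $3.302\,s\le W\gamma\,(c^*-\co)$.

\item \emph{The edges of $\Fo$.} With Lemma~\ref{lem:clean}(iii) we get $\Delta\ge2(m_1+m_2)+0.032\,b$. Hence $1.6512\,\Delta\ge3.302\,(m_1+m_2)+0.0528\,b$. The terms in $a,b,m_1,m_2,\Delta$ therefore sum to at most
\[
1.98338\,(a+b)+(0.3322+1.6512)\,\Delta\ \le\ 1.9834\,\co .
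\]
Adding $(0.61\gamma+0.11)\,\co=1.320423\,\co$ gives $3.303823\,\co\le W\gamma\,\co$.

\item \emph{The penalty $p_1$.} We have $3.302\,f_1\le3.302\cdot\frac{1.665}{1.27}\,p_1=W\mu\,p_1$.

\item \emph{The penalty $p_2$.} We have $2.03618\,f_2\le2.03618\cdot\frac{0.665}{1.27}\,p_2\le1.067\,p_2$. Adding $(0.61\mu+1.668)\,p_2=3.254\,p_2$ gives $4.321\,p_2\le W\mu\,p_2$.
\end{enumerate}
Since $p_1+p_2\le p^*$, we conclude that $\Sigma\le W(\gamma c^*+\mu p^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:balance} with $\gamma=1.9843$, $\mu=2.6$, $B=2.0121$, and $W=2.246$. We have $2/B<0.994$ and $1.994\,W=4.478524$. Moreover,
\begin{align*}
2+B&=4.0121,\\
1+B/2+(W-1)\gamma&=4.4784878,\\
(W-1)(2/B+\mu)&<1.246\cdot3.594=4.478124 .
\end{align*}
All three values are below $1.994\,W$. So $\gamma',\mu'\le1.994$, and \textsc{Outer} is a $1.994$-approximation.
\end{proof}

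\appendix

\section{The Relative Greedy Bound}\label{app:greedy}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Borchers and Du~\cite{BD} prove the following for every vertex set $X$ and every integer $r\ge1$. There is a connected hypergraph on $X$ whose hyperedges have size at most $2^r$ and have total Steiner tree cost at most $(1+1/r)\cost(X)$. We take $r=400$ and apply this to each set of $\cR$. The groups do not change. So we obtain an admissible collection of constant-size sets with gain $g=\gain(\cR)$ and cost $\kappa\le1.0025\cost(\cR)$.

The algorithm considers all subsets of classes that have size at most $2^r$, and computes their costs with~\cite{DW}. It starts from the empty collection. As long as some set has marginal gain larger than its cost, it adds such a set with the largest ratio of marginal gain to cost. Let $\cS_1$ be the result. We claim that, for $0\le\lambda<1$,
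\begin{equation}\label{eq:rg}
\net(\cS_1)\ \ge\ \int_0^{\lambda g}\Big(1-\frac{\kappa}{g-v}\Big)dv\ \ge\ \lambda g-\kappa\ln\frac1{1-\lambda}.
\end{equation}
The second inequality is an equality unless $g=0$. If $g\le\kappa$, the first is clear, since the integrand is non-positive and $\net(\cS_1)\ge0$.

So let $g>\kappa$. When the current gain is $v<g$, submodularity gives a set with ratio at least $(g-v)/\kappa$. Hence the algorithm reaches a gain of at least $g-\kappa$. While the gain passes through a value $v<g-\kappa$, the net value grows at rate at least $1-\kappa/(g-v)$ per unit of gain. It never decreases. So $\net(\cS_1)$ is at least the integral in~\eqref{eq:rg} with upper limit $g-\kappa$. This upper limit maximizes the integral, which proves~\eqref{eq:rg}.

Now take $\lambda=0.055/0.78=11/156$. Then $\ln\frac1{1-\lambda}=\ln\frac{156}{145}<0.07313$, and $0.78\cdot0.07313\cdot1.0025<0.0572$. Multiplying~\eqref{eq:rg} by $0.78$ proves the lemma.
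\end{proof}

\end{document}
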